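# Bistability, subharmonics and chaos of ultrasound in a resonator with all harmonics retained

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parametric sound generation is studied in a resonator model that keeps every harmonic and combination tone, and that contains the known three-mode theory as a limit. We give a condition on dispersion and losses that excludes bistability, subharmonics and self-modulation at all pump levels. It is sharp for a sinusoidal dispersion law. We also show that hysteresis of the fundamental is always confined to bounded pumps. For strong driving inside the resonance band, all solutions are proved to follow a finite system of equations for the positions of the shock fronts. This system yields the growth rate of every subharmonic pair in closed form, stable subharmonic states and, for a suitable dispersion, a proof of chaos.

## I. INTRODUCTION

Sound confined between two reflecting walls easily reaches amplitudes at which the fluid responds nonlinearly. Energy can then move upward in frequency, into harmonics of the drive, or downward, into pairs of subharmonics. The second process has been observed in ultrasonic interferometers since the 1960s [1,2]. It competes with the first, and is favoured by dispersion or selective absorption [3,4].

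Most descriptions above threshold keep only the pump and the subharmonics [2,3]. Self-pulsing and chaos were found numerically in such a model [5]. Pérez-Arjona, Sánchez-Morcillo and Espinosa [6] added the second harmonic. They obtained the stationary states and the parametric threshold, predicted bistability of the fundamental, and expected chaos at higher pumps. Heating was included later [7]. These truncations require all other modes to be strongly damped or detuned, which fails once the nonlinear transfer is fast enough.

A separate line of work keeps the whole harmonic cascade. It includes Chester's shock solution [8], the driven Burgers equation [9], absorption of the second harmonic [10], and Korteweg–de Vries dispersion [11]. Its main subject is the response at the period of the drive. Without dispersion, the viscous equation is known to have a single attracting state [12].

In this work we treat the problem of Ref. [6] with no truncation. Results 1 and 2 delimit bistability. Result 3 reduces the strongly driven resonator to finitely many equations. Result 4 and Eq. (17) determine stability. Section III applies them to subharmonic generation and self-modulation. Result 1 extends the classical contraction argument for Burgers' equation. To our knowledge, the other results and the sharpness of Result 1 are new.

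## II. THEORY

### A. Model

Let the drive, of frequency $f_0$, be close to the $N$th cavity mode. The weakly nonlinear field consists of two counterpropagating waves with a common profile $u(x,t)$. Here $x$ is the phase of the drive, $t$ is the slow time, and $u$ has period $2\pi N$ in $x$. We start from the driven Burgers equation [9], with a linear term for the walls:

$$u_t+uu_x=A^2\sin x+\nu u_{xx}+K*u .\tag{1}$$

The pump amplitude is proportional to $A^2$, and $\nu>0$ is the viscous loss. The conserved mean $\Delta$ of $u$ is the detuning of the drive.

The kernel $K$ is any finite real measure of total mass zero; atoms describe echoes. We write $\int e^{-inx/N}K(dx)=-(\alpha_n+i\sigma_n)$, so that $\alpha_n$ and $\sigma_n$ are the wall loss and the frequency shift of mode $n$. The total variation of $K$ is $|K|$, the maximum norm is $\|\cdot\|$, and $\operatorname{osc}=\max-\min$.

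With $u=\Delta+\sum_{n\ne0}u_ne^{inx/N}$, Eq. (1) reads, for $n>0$,

$$\dot u_n=-(\gamma_n+i\delta_n)u_n-\frac{in}{2N}\sum_{l\neq0,n}u_lu_{n-l}+\frac{A^2}{2i}\,\mathbf 1_{n=N},\tag{2}$$

where $\gamma_n=\nu n^2/N^2+\alpha_n$ and $\delta_n=n\Delta/N+\sigma_n$. Keeping only $u_N=\beta P_0$, $u_{N/2}=\sqrt2\beta P_1$ and $u_{2N}=\beta P_2$ gives exactly Eqs. (3) of Ref. [6], with $\beta$ the nonlinearity coefficient.

That truncation is the limit in which all other modes have a large loss $\Lambda$. In a stationary state those modes are obtained from the quadratic term by a multiplier of size $O((\nu\Lambda)^{-1/2})$. The implicit function theorem in $H^1$ therefore continues every nondegenerate three-mode state to Eq. (1).

We need a bound valid for all solutions. Put $v=u-\Delta$ and $S=A^2\sin x+K*v$. Suitable periodic primitives $U$ of $v$ and $\tilde S$ of $S$ obey $U_t+uU_x-\nu U_{xx}=v^2/2+\tilde S$. Define

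$$Q(t)=\max_x\Big[\,|v|+\frac{\max U-U}{2\pi N}\Big].$$

The second term lies between $0$ and $\|v\|/2$. Thus $\|v\|\le Q$, and $|v|\ge Q/2$ at the maximizing point. Since $(\max U)'\le\max\tilde S$ and $\operatorname{osc}\tilde S\le\pi N\|S\|$, the maximum principle gives

$$\dot Q\le\tfrac32(A^2+|K|Q)-\frac{Q^2}{16\pi N},\qquad\text{hence}\qquad \|u-\Delta\|\le C_N\,(A+|K|+1/t).\tag{3}$$

### B. Limits of bistability

Without subharmonics, the three-mode model has a squared pump proportional to $I[(I+1-\Delta_0\Delta_2)^2+(\Delta_0+\Delta_2)^2]$. Here $I$ is a scaled intensity, and $\Delta_0,\Delta_2$ are the detunings of the fundamental and second harmonic divided by their losses. This cubic is non-monotone for $I>0$ exactly when

$$\Delta_0\Delta_2-1>\sqrt3\,|\Delta_0+\Delta_2| ,\tag{4}$$

as is known in optics [13]. The condition $\Delta_0\Delta_2>1$ of Ref. [6] is only necessary. By Sec. II A, multivalued responses also occur in Eq. (1), but the other harmonics restrict them in two ways.

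The first restriction involves the number

$$\mu=k_0+\min_{b\in\mathbb R}\,\big|K-k_0\delta_0-b\,dx\big|,\qquad k_0=K(\{0\}),\tag{5}$$

where $\delta_0$ is the unit mass at the origin.

**Result 1.** *If $\mu\le0$, then for every $A$ and $\Delta$ all solutions converge exponentially to a single stationary state, which contains no subharmonics.*

Let $K_1$ be the minimizing measure in Eq. (5). The difference $v$ of two solutions has zero mean, so

$$v_t+(\bar uv)_x-\nu v_{xx}=k_0v+K_1*v,$$

where $\bar u$ is their average. The left side generates a positive, mass-preserving evolution. By Eq. (3) its drift is bounded for $t\ge1$, so its kernel over unit time has a positive lower bound [14]. It therefore contracts zero-mean functions in $L^1$ by a factor $1-\eta$, with $\eta>0$.

Duhamel's formula gives first $\|v(t+s)\|_1\le e^{\mu s}\|v(t)\|_1$, and then

$$\|v(t+1)\|_1\le(e^{\mu}-\eta e^{k_0})\|v(t)\|_1 .$$

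Comparing a solution with its time translates shows that it converges to a stationary state. Comparing it with its translate by $2\pi$ shows that this state has period $2\pi$.

By Parseval's identity, $\mu\le0$ whenever $\sum_{n\ne0}[(\alpha_n-\alpha)^2+\sigma_n^2]\le\alpha^2$ for some $\alpha\ge0$. The ideal cavity $K=0$ is an example. There $\Delta_2=\Delta_0/2$, and the three-mode model predicts both bistability at large detuning and a finite parametric threshold. Neither survives the other harmonics.

The second restriction holds for every resonator.

**Result 2.** *There is a value $A_*$ such that, for $A>A_*$ and every $\Delta$, Eq. (1) has exactly one stationary state of period $2\pi$.*

We call it the harmonic state. From now on,

$$\varepsilon=1/A,\qquad c=\Delta/A,\qquad u/A=w=\phi_x,\qquad W(x)=2|\sin(x/2)|,$$

and constants $C$ are independent of $\varepsilon$. A stationary state of period $2\pi$ satisfies

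$$\tfrac12w^2-\varepsilon\nu w'=V,\qquad V=\tfrac12W^2+\varepsilon g+e,\tag{6}$$

with $g=K*(\phi-cx)$ and $e$ constant.

Regard $g$ as a given continuous periodic function. Then $\exp[-(\phi-cx)/2\varepsilon\nu]$ is the positive principal eigenfunction of a periodic second-order operator. So $w$ and $e$ exist, are unique, and depend smoothly on $g$. We show that $g\mapsto K*(\phi-cx)$ is a contraction.

At the extrema of $w$ we have $w^2=2V$. If $V>0$ everywhere, $w$ cannot vanish, because $w'<0$ at each zero. These two facts give $\operatorname{osc}w\le2\sqrt{2\operatorname{osc}V}$. For small $\varepsilon$, the map therefore preserves a large ball $\|g\|\le G$, with $G$ independent of $c$. By Eq. (3), we can take this ball to contain all stationary states.

A variation $\hat g$ changes $\phi$ by a periodic function $\chi$, with

$$\mathcal L\chi:=w\chi'-\varepsilon\nu\chi''=\varepsilon\hat g+\hat e .$$

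Evaluation at the extrema of $\chi$ gives $|\hat e|\le\varepsilon\|\hat g\|$. Hence any $Z\ge0$ with $\inf\mathcal LZ>0$ on $[0,2\pi]$ yields

$$\|\chi-\chi(0)\|\le2\varepsilon\|\hat g\|\,\frac{\max Z}{\inf\mathcal LZ}.\tag{7}$$

Note that $\mathcal L\phi=w^2/2+V$. Fix a large $M\ge G$, and distinguish two cases.

If $e\ge2M\varepsilon$, take $Z=\phi-\min\phi$. Then $\mathcal LZ\ge e/2$ and $Z\le C(1+\sqrt e)$. The right side of Eq. (7) is at most $C(1/M+\sqrt\varepsilon)\|\hat g\|$.

If $e<2M\varepsilon$, put $y=x/\sqrt\varepsilon$ and $p=w/\sqrt\varepsilon$, so that $\nu p_y=p^2/2-V/\varepsilon$. This Riccati solution does not blow up. That forces $e\ge-C\varepsilon$, and then bounds $p$ on each fixed interval $|y|\le Y$. Choose $Y$ so that $V\ge M\varepsilon$ at distance at least $Y\sqrt\varepsilon$ from $2\pi\mathbb Z$, and take

$$Z=\phi-\min\phi+\varepsilon\,\psi\big(\operatorname{dist}(x,2\pi\mathbb Z)/\sqrt\varepsilon\big),\qquad\psi(0)=0,\quad\psi'(y)=\big(\exp[b(Y-y)]-1\big)_+ .$$

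In the two end layers, the last term contributes at least $\varepsilon(\nu b-\max|p|)$ to $\mathcal LZ$. For large $b$ we obtain $\mathcal LZ\ge M\varepsilon$ almost everywhere, and $Z\le C+o(1)$. The right side of Eq. (7) is then at most $C\|\hat g\|/M$.

Since $K$ annihilates constants, the map is a contraction when $M$ is large and $\varepsilon$ small, uniformly in $c$. This proves Result 2.

### C. Reduction to the shock positions

Fix $c$ in Chester's resonance band, $|c|<4/\pi$. Represent $K$ by a compactly supported measure on the line. Equation (1) becomes

$$\varepsilon\phi_t+\tfrac12\phi_x^2=\tfrac12W^2+\varepsilon(\nu\phi_{xx}-\nu+g),\qquad g=K*\phi .\tag{8}$$

Let $x_k=2\pi k$. Consider sequences $a_k$ with $a_{k+N}=a_k+2\pi Nc$ whose differences $m_k=a_{k+1}-a_k$ lie in $[-8,8]$. Define

$$\Phi_a(x)=\min_k\Big[a_k+\Big|\int_{x_k}^xW\Big|\Big].\tag{9}$$

In the cell $[x_k,x_{k+1}]$, the profile $\Phi_a'$ jumps from $W$ to $-W$ at a shock $s_k=x_k+\xi_k$, where

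$$m_k=-8\cos(\xi_k/2).\tag{10}$$

Only downward jumps are admissible, so the $\Phi_a$ are all the viscosity solutions of $|\phi_x|=W$ with mean slope $c$.

Call $k$ *free* if $a_k<\min(a_{k-1},a_{k+1})+8$, that is, if no shock has reached $x_k$. The reduced system is

$$\dot a_k=F_k(a):=(K*\Phi_a)(x_k)\quad\text{if $k$ is free},\qquad\dot a_k\le F_k(a)\quad\text{always}.\tag{11}$$

Precisely, $a$ is continuous, and $a_k-\int F_k\,dt$ is nonincreasing and is constant on intervals where $k$ is free. Adding a constant to all $a_k$ does not change $u$, so there are $N-1$ physical variables.

**Result 3.** *Equation (11) has a unique solution for each initial state. Fix $T$. For every solution of Eq. (8) and every $t_0\ge1$, there is a solution $a(t)$ of Eq. (11) such that*

$$\sup_{0\le t\le T}\big(\|\phi(t_0+t)-\Phi_{a(t)}\|+\|w(t_0+t)-\Phi_{a(t)}'\|_1\big)=o(1)\qquad(A\to\infty),$$

*uniformly in $t_0$ and in the initial field.*

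*Uniqueness.* Let $a,\tilde a$ be two solutions. Suppose that $k$ maximizes $a_k-\tilde a_k$ and is not free for $\tilde a$. Then $\tilde a_k=\tilde a_l+8$ for a neighbour $l$, and $l$ is also a maximizer. Repeating the step cannot reverse direction. It cannot go round the circle either, because $|2\pi c|<8$. So some maximizer is free for $\tilde a$.

At that index, $a_k-\tilde a_k$ grows at rate at most $|K|\,|a-\tilde a|_\infty$. Gronwall's inequality gives $|a-\tilde a|_\infty(t)\le e^{|K|t}|a-\tilde a|_\infty(0)$.

*Regularity.* By Eq. (3), there is an $R$ such that $|w|\le R/2$ for $t\ge1$. It suffices to consider data with $|w|\le R$. Then $w$, $g$ and $g_x$ stay bounded.

Interior parabolic estimates in the variables $x/\varepsilon$, $t/\varepsilon^2$ give $|w_x|\le C/\varepsilon$ for $t\ge\varepsilon$. Therefore

$$(\varepsilon\partial_t+w\partial_x-\varepsilon\nu\partial_x^2)w_x+w_x^2=\cos x+\varepsilon K*w_x\le C,$$

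and $w_x\le C$ for $t\ge2\varepsilon$. By this one-sided bound, uniform convergence of $\phi$ to $\Phi_a$ implies convergence of $w$ in $L^1$, and locally uniformly away from the shocks.

*Fast relaxation.* On bounded intervals of $\tau=t/\varepsilon$, the function $\phi$ is uniformly close to the viscosity solution of $\phi_\tau+\phi_x^2/2=W^2/2$ [15]. Fathi's theorem [16] states that, for a smooth, strictly convex, superlinear Hamiltonian on a compact manifold, solutions at the critical level converge uniformly to stationary solutions. Here the critical level is zero, since the $\Phi_a$ exist.

The inviscid evolution is nonexpansive, and our data form a compact set modulo constants, so the convergence is uniform in the data. Consequently, after a transient of duration $o(1)$, $\phi(t)$ is always within $o(1)$ of some $\Phi_a$. The transient increases the distance to any given $\Phi_b$ by at most $o(1)$.

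*Slow motion.* Suppose $\phi(s)=\Phi_b+o(1)$. Since $W\le|x-x_k|$ and $|g(x)-g(x_k)|\le C|x-x_k|$, the function

$$b_k+o(1)+\tfrac12(1+\sqrt\varepsilon)(x-x_k)^2+\int_s^t\big[g(x_k,t')+C\sqrt\varepsilon\big]dt'\tag{12}$$

is a supersolution of Eq. (8), with $g$ regarded as given. It lies above $\phi$.

For a lower bound, approximate $\Phi_b$ within $\eta$ by a smooth $\Psi$ with $|\Psi'|\le W$ and mean slope $c$. This is possible because $|c|<4/\pi$. Then $\Psi-C_\eta(t-s)$ is a subsolution.

The two bounds make the values $\phi(x_k,t)$ asymptotically equicontinuous. Along a subsequence, $\phi\to\Phi_{a(t)}$ uniformly, and $g(x_k,t)\to F_k(a(t))$. Equation (12) then gives the inequality in Eq. (11).

*Free points.* Let $k$ be free on $[t_1,t_2]$, and put $W_k=2\sin[(x-x_k)/2]$. For small fixed $r$, the difference $v=w-W_k$ is $o(1)$ on $|x-x_k|\le2r$. There it obeys

$$\varepsilon v_t+wv_x-\varepsilon\nu v_{xx}+W_k'v=O(\varepsilon),\qquad W_k'\ge\tfrac12 .$$

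Define

$$\Theta(x)=\frac{\cosh[r(x-x_k)/4\varepsilon\nu]}{\cosh(r^2/2\varepsilon\nu)} .$$

The quantity $w\Theta'-\varepsilon\nu\Theta''$ is nonnegative for $r\le|x-x_k|\le2r$, and exponentially small for $|x-x_k|\le r$. Comparison with $C(\varepsilon+\Theta+e^{-(t-t_1)/2\varepsilon})$ yields

$$|w-W_k|\le C\varepsilon\qquad\text{for }|x-x_k|\le r,\quad t_1+\sqrt\varepsilon\le t\le t_2 .\tag{13}$$

Average Eq. (8) against a smooth bump of width $\sqrt\varepsilon$ at $x_k$, integrating the term $\nu v_x$ by parts. By Eq. (13), the average of $\phi_t$ is $g(x_k,t)+O(\sqrt\varepsilon)$. This gives the equality in Eq. (11).

Every limit thus solves Eq. (11). Existence follows by starting from $\phi=\Phi_a$, and uniformity follows by compactness. Result 3 is proved.

### D. Stability

Let $a^*$ be an equilibrium, meaning that its $m_k$ are constant in time. Assume that $|m_k|<8$ and that $K$ has no atom at any $x_j-s_l$. Put $B_k=(s_{k-1},s_k)$. By dominated convergence, $F$ is differentiable at $a^*$, with $N\times N$ Jacobian

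$$J_{jk}=K(x_j-B_k),$$

the sets being taken on the circle. The matrix $J$ has a trivial zero eigenvalue, which corresponds to adding a constant to $\phi$.

**Result 4.** *(a) If stationary states of Eq. (1) converge to $\Phi_{a^*}$, then $N$ eigenvalues of the linearization of Eq. (8) converge to those of $J$. The real parts of all the others tend to $-\infty$.*

*(b) If the $N-1$ nontrivial eigenvalues of $J$ have negative real parts, such states exist for all large $A$ and are asymptotically stable.*

Consider a solution that stays within $\eta$ of $\Phi_{a^*}$, modulo constants, on a bounded time interval after the transient. In this subsection $o(1)$ refers to $\varepsilon,\eta\to0$. Perturbations obey

$$\chi_t+\varepsilon^{-1}w\chi_x-\nu\chi_{xx}=K*\chi,\qquad\|\chi(t)\|\le e^{|K|t}\|\chi(0)\| .\tag{14}$$

The left side has the propagator $\mathcal P(t,s)f(x)=\mathbb E f(X_{t-s})$, where

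$$dX_\tau=-\varepsilon^{-1}w(X_\tau,t-\tau)\,d\tau+\sqrt{2\nu}\,d\mathsf B_\tau,\qquad X_0=x,$$

and $\mathsf B$ is Brownian motion. These paths have three properties, each holding with probability $1-o(1)$.

1. A path starting in a compact subset of $B_k$ enters any fixed neighbourhood of $x_k$ in time $O(\varepsilon)$ and stays there. On the fast scale the noise vanishes and the drift tends to $-W_k$, which gives the entry. Itô's formula for $\Theta(X)$ makes a later exit exponentially unlikely, as in small-noise theory [17].

2. A path starting anywhere comes near some $x_k$ within time $\sqrt\varepsilon$. By Eq. (8), $\phi(X_\tau,t-\tau)$ has drift $-(w^2+W^2)/2\varepsilon+O(1)$. Since $\phi$ is bounded on a cell, the mean time required is $O(\varepsilon)$.

3. Two independent paths near $x_k$ meet within time $\sqrt\varepsilon$. By Eq. (13), their distance $D$ has drift at most $-D/2\varepsilon+C$ and diffusion coefficient $2\nu$. Hence $\log(1+D/\sqrt\varepsilon)$ has drift at most $-1/C\varepsilon$, and the mean meeting time is $O(\varepsilon|\log\varepsilon|)$.

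Let $|f|\le1$ and $t-s\ge4\sqrt\varepsilon$. Joining paths when they meet shows that $\mathcal P(t,s)f$ is constant, up to $o(1)$, on compact subsets of each $B_k$. Property 2 and the Markov property show that it is everywhere within $o(1)$ of the convex hull of these constants.

Normalize $\|\chi(0)\|\le1$ and put $b_k(t)=\chi(x_k,t)$. Duhamel's formula over a time $4\sqrt\varepsilon$ transfers both facts to $\chi$:

$$\chi=b_k+o(1)\ \text{ locally in }B_k,\qquad\operatorname{dist}(\chi,\operatorname{conv}\{b_k\})=o(1)\ \text{ everywhere}.\tag{15}$$

By the assumption on atoms, $K*\chi$ is then arbitrarily close to $(Jb)_j$ in a small neighbourhood of $x_j$. A path from $x_j$ stays in that neighbourhood. Duhamel's formula at $x_j$ and Gronwall's inequality give

$$b(t)=e^{J(t-s)}b(s)+O\big(\omega(\chi(s))\big)+o(1),\tag{16}$$

where $\omega(\chi)=\max_k\max_{|x-x_k|\le r}|\chi(x)-\chi(x_k)|$.

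For (a), let $\mathcal T$ be the time-one map of Eq. (14), and let $\Pi\chi=(\chi(x_k))_k$. The background is stationary, so Eq. (16) holds from $s=0$. For some $\theta\to0$ we have

$$\omega(\mathcal T\chi)\le\theta^3\|\chi\|,\qquad\|\mathcal T\chi\|\le|\Pi\mathcal T\chi|+\theta^3\|\chi\|,\qquad|\Pi\mathcal T\chi-e^J\Pi\chi|\le C\omega(\chi)+\theta^3\|\chi\| .$$

Let $Eb$ interpolate $b$ by a partition of unity, with $Eb=b_k$ on $|x-x_k|\le r$. Use the equivalent norm

$$|\Pi\chi|+\theta^{-1}\omega(\chi)+\theta\|\chi-E\Pi\chi\| .$$

In this norm the three bounds say that $\mathcal T=e^J\oplus0+O(\theta)$. So $N$ eigenvalues of $\mathcal T$ tend to those of $e^J$, and the rest of its spectrum tends to zero. The argument is uniform for time steps in $[1,2]$, which also fixes the imaginary parts of the exponents.

For (b), choose $T$ so large that $e^{J(T-1)}$ and $e^{JT}$ have norm below $e^{-|K|}/4$ modulo constants. Consider, again modulo constants, the closed convex set

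$$\operatorname{osc}(\phi-\Phi_{a^*})\le\eta,\qquad|\phi_x|\le R .$$

Take $\eta$ small and then $A$ large. By Result 3, solutions starting in this set stay within $C\eta$ of $\Phi_{a^*}$. At time $T$ they satisfy both inequalities with a factor $1/2$ to spare.

By Eqs. (14)–(16) with $s=1$, the derivative of the time-$T$ map has norm at most $1/2$. The map therefore has a unique, attracting fixed point. Small time translates of this point are also fixed points in the set, so it is stationary. This proves Result 4.

We now apply (a) to the harmonic state, for which $m_k=2\pi c$. By Eq. (10), $B_0=(\zeta-\pi,\zeta+\pi)$, with

$$\zeta=2\arcsin\frac{\pi\Delta}{4A}.$$

The matrix $J$ is circulant. Its eigenvalues are $(K*\chi_q)(0)$, where $\chi_q=e^{2\pi iqk/N}$ on $B_k$. The symmetric Fourier sums of this step function are bounded and converge away from its jumps. Hence

$$\boxed{\ \lambda_q=-\sum_{n\equiv q\ (\mathrm{mod}\,N)}(\alpha_n+i\sigma_n)\,e^{-in\zeta/N}\,\frac{\sin(\pi n/N)}{\pi n/N}\ },\qquad q=1,\dots,N-1 .\tag{17}$$

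This is the limiting growth exponent of the pair $qf_0/N$, $(N-q)f_0/N$, including all its combination tones. For large $A$, the harmonic state is stable if every $\operatorname{Re}\lambda_q$ is negative, and unstable if one is positive.

For the half harmonic,

$$\lambda_{N/2}=-\frac4\pi\sum_{l\ge0}\frac{(-1)^l}{2l+1}\Big[\alpha_{(l+\frac12)N}\cos(l+\tfrac12)\zeta+\sigma_{(l+\frac12)N}\sin(l+\tfrac12)\zeta\Big].\tag{18}$$

The gain stays bounded as the pump grows, and depends on the pump only through $\Delta/A$. The loss and shift of the second harmonic, which enter the threshold of Ref. [6], drop out in this limit. The tones $3f_0/2,\,5f_0/2,\dots$ take their place.

For example, take $\sigma_n=0$, $\Delta=0$, a uniform loss $\alpha$, and an extra loss $\Lambda$ at $3f_0/2$ only. Then $\lambda_{N/2}=-\alpha+4\Lambda/3\pi$. Added absorption makes the half harmonic grow once $\Lambda>3\pi\alpha/4$.

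## III. APPLICATION

### A. Description

Walls of finite thickness shift the modes by an amount that oscillates with frequency. The simplest such law is $\sigma_n=-2\kappa\sin(nh/N)$, with $\kappa>0$, $0<h<\pi$, and a uniform loss $\alpha_n=\alpha>0$. It corresponds to

$$K*u=\kappa[u(x+h)-u(x-h)]-\alpha(u-\Delta),\qquad\mu=2\kappa-\alpha .$$

Put $m_c=8\cos(h/2)$ and $\bar m=2\pi c$. While $-m_c<m_k<8$ for all $k$, Eq. (9) gives $\Phi_a(x_k+h)-\Phi_a(x_k-h)=(m_{k-1}-m_c)_+$. Equation (11) becomes

$$\dot m_k=-\alpha(m_k-\bar m)+\kappa\big[(m_k-m_c)_+-(m_{k-1}-m_c)_+\big].\tag{19}$$

### B. Bifurcation diagrams

The harmonic state has $\lambda_q=-\alpha$ for $|\bar m|<m_c$. For $m_c<\bar m<8$ it has

$$\lambda_q=-\alpha+\kappa(1-e^{-2\pi iq/N}).$$

When $N$ is even, $\lambda_{N/2}=2\kappa-\alpha=\mu$. Together with Result 1, this gives a sharp criterion.

*For even $N$ and any viscosity, the half harmonic becomes unstable at some pump and detuning if and only if the amplitude $2\kappa$ of the mode shifts exceeds the wall loss $\alpha$.*

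At large positive detuning, the unstable part of the resonance band is asymptotically

$$\frac{\pi\Delta}{4}<A<\frac{\pi\Delta}{4\cos(h/2)} .\tag{20}$$

Raising the pump beyond this window restores the stability of the harmonic state. In the three-mode model, by contrast, that state is unstable at all sufficiently large pumps.

Inside the window, set $y_k=(m_k-m_c)/(\bar m-m_c)$. Then

$$\dot y_k=\alpha(1-y_k)+\kappa\big[(y_k)_+-(y_{k-1})_+\big],\qquad\sum_ky_k=N .\tag{21}$$

For even $N$ and $\kappa<\alpha<2\kappa$, this system has the alternating equilibrium

$$y_{2j}=\frac{\alpha}{\alpha-\kappa},\qquad y_{2j+1}=\frac{\alpha-2\kappa}{\alpha-\kappa}<0 ,\tag{22}$$

with eigenvalues $\kappa-\alpha$ and $-\alpha$. It lies in the range of Eq. (19) when $\bar m-m_c$ is small. Result 4(b) then gives two stable stationary states of Eq. (1), related by a shift of $2\pi$. Their half-harmonic amplitude is

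$$|u_{N/2}|=\frac A\pi\Big|\int_{\xi_1}^{\xi_0}\sin\frac x2\;e^{-ix/2}\,dx\Big|+o(A),\tag{23}$$

where $\xi_0\ne\xi_1$ follow from Eqs. (10) and (22). The integral is nonzero, since the imaginary part of its integrand has one sign.

### C. Self-modulation

Take $N=3$, $\kappa<\alpha<3\kappa/2$, and $\bar m-m_c$ small and positive. Equation (21) is planar, and $y_k=1$ is an unstable focus.

There is no other equilibrium. If all $y_k$ are positive, the equations are linear and nonsingular. If some $y_k\le0$, stationarity forces in turn $y_{k+1}=\alpha/(\alpha-\kappa)$, $y_{k+2}<0$ and $y_{k+3}>0$. This contradicts $y_{k+3}=y_k$.

The flow enters the triangle $\max_ky_k\le1+\alpha/(\alpha-\kappa)$. Removing a small disc around the focus leaves a trapping annulus with no equilibria. By the Poincaré–Bendixson theorem, each orbit in it approaches a cycle. Result 3, applied on successive time intervals, keeps solutions of Eq. (1) near this annulus for all time when $A$ is large. Their shocks oscillate indefinitely under a constant pump.

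Other dispersion laws produce chaos.

**Result 5.** *Let $N=4$, $\nu>0$, $\alpha_n=\alpha\ge0$ and $|c|<4/\pi$. There are mode shifts $\sigma_n$, decaying faster than any power of $n$, for which Eq. (11) is exactly the Lorenz system on a trapping region. For all large $A$, a return map of Eq. (1) then has an invariant set semiconjugate to the full one-sided shift on two symbols.*

The strategy of realizing a prescribed vector field in a parabolic equation is that of Poláčik [18]. Take

$$K*u=\mathcal K'*u-\alpha(u-\Delta),$$

with $\mathcal K$ smooth, even and of period $8\pi$. The odd kernel $\mathcal K'$ only shifts frequencies, so the walls remain passive. For $|m_l|<8$, Eq. (11) gives

$$\dot m_j=-\alpha(m_j-\bar m)+I_{j+1}-I_j,\qquad I_j=(\mathcal K*\Phi_a')(x_j)=\sum_{l=0}^3H_{jl}(m_l),\tag{24}$$

where $H_{jl}$ is the contribution of cell $l$. Since $dm/d\xi=2W(\xi)$,

$$H_{jl}'(m)=\mathcal K\big(2\pi(l-j)+\xi(m)\big).$$

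Choose $m_l^0\in(-8,8)$ with mean $\bar m$ and with distinct nonzero moduli. The 32 points $\pm[2\pi(l-j)+\xi(m_l^0)]$ are then distinct modulo $8\pi$. We can therefore prescribe all sixteen functions $H_{jl}'$ near $m_l^0$ independently.

The four constants $I_j(m^0)$ can also be prescribed. They are the integrals of $\mathcal K$ against the even parts of $\Phi_a'(x_j+\cdot)$. Each of these four functions jumps at points where the other three are continuous, so they are linearly independent. They remain so outside sufficiently small neighbourhoods of the 32 points. A smooth even correction supported there adjusts the constants.

Now take any smooth vector field on the hyperplane $\sum m_j=4\bar m$ whose components are sums of functions of one $m_l$ each. Setting $I_0=0$ and solving Eq. (24) for $I_1,I_2,I_3$ realizes this field near $m^0$. Introduce coordinates on the hyperplane by

$$m-m^0=\rho\,(z_1+z_2,\ z_1-z_2,\ -z_1-z_3,\ -z_1+z_3).$$

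The products $z_1z_2$ and $z_1z_3$ are proportional to differences of squares of these components. Hence the Lorenz equations

$$\dot z_1=10(z_2-z_1),\qquad\dot z_2=28z_1-z_2-z_1z_3,\qquad\dot z_3=z_1z_2-\tfrac83z_3$$

have the required form. For small $\rho$, their trapping ball fits in the prescribed neighbourhood.

Tucker proved, with computer assistance, that this flow has a geometric Lorenz attractor [19]. Such an attractor contains a transverse homoclinic orbit, and hence a horseshoe [20]. Thus there are two disjoint rectangles in a cross-section, each stretched across both by an iterate of the return map. Thicken them slightly along the flow, and extend the flight time continuously.

Consider fields with $|w|\le R$ that lie close to some $\Phi_a$, and whose cell integrals $m_k=\phi(x_{k+1})-\phi(x_k)$ belong to these boxes. Evolve each field by Eq. (8) for the corresponding flight time. This defines a continuous return map. By Result 3, each image is within $o(1)$ of some $\Phi_a$, and its cell integrals differ by $o(1)$ from the Lorenz image.

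For large $A$, every path of such fields that crosses one box in the expanding direction therefore contains, for each box, a subpath whose image crosses it. Nested compact subpaths produce a solution for every infinite sequence of boxes, as in the theory of topological horseshoes [21]. This proves Result 5.

## IV. CONCLUSIONS

Keeping all harmonics changes several predictions of the three-mode theory. Bistability and subharmonics both require $\mu>0$, and this condition is sharp for sinusoidal dispersion with even $N$. The fundamental response is single-valued above a pump level that does not depend on the detuning. Under strong driving, subharmonic generation is a relative displacement of the shocks, governed by Eq. (11), with the growth exponents of Eq. (17). Stable subharmonic states, sustained modulation and chaos all occur with passive walls.

These statements concern the weakly nonlinear model (1), with the walls described by a finite measure. Results 3–5 hold inside the resonance band, and we have not estimated how large $A$ must be. Chaos is established for a designed dispersion law, and remains open for the particular cavity of Ref. [6]. The upper edge of the window (20) and the effect of absorption at $3f_0/2$ are two predictions that could be tested experimentally.
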